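\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\mH{{\mathbb H}}\def\mR{{\mathbb R}}\def\mZ{{\mathbb Z}}\def\mT{{\mathbb T}}
\def\mP{{\mathbb P}}\def\mE{{\mathbb E}}\def\mF{{\mathbb F}}\def\mN{{\mathbb N}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}\def\cS{{\mathcal S}}\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}
\def\fA{{\mathfrak A}}\def\fN{{\mathfrak N}}\def\fP{{\mathfrak P}}\def\fI{{\mathfrak I}}
\def\sP{{\mathscr P}}\def\sH{{\mathscr H}}\def\bT{{\mathbf T}}
\def\<{\langle}\def\>{\rangle}\def\om{\omega}\def\eps{\epsilon}\def\p{\partial}
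\def\dif{{\rm d}}\def\div{\operatorname{div}}\def\curl{\operatorname{curl}}
\def\tr{\operatorname{tr}}\def\Ran{\operatorname{Ran}}\def\osc{\operatorname{osc}}
\def\Re{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Tamed 3D Navier-Stokes equations with minimal noise]{Stochastic Tamed 3D Navier-Stokes Equations: Optimal Forcing and Exponential Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exponential mixing, uniformly in the initial value, for the tamed 3D Navier-Stokes equation on the torus with a highly degenerate additive noise. The conditions on the noise do not involve the viscosity, the taming level or the strength of the noise. When the forced fields span a translation invariant space, we show that the equation mixes towards a measure not carried by a proper closed subspace if and only if the forced wave vectors generate $\mZ^3$. We also show that one scalar Brownian motion is enough: it may act along almost any zero-free first eigenfunction of the Stokes operator. The earlier ergodicity theorem of R\"ockner and Zhang required a large number of modes, depending on the parameters.
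\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On $\mT^3=\mR^3/2\pi\mZ^3$, the stochastic tamed Navier-Stokes equation with additive noise reads
\begin{align}\label{NS0}
\dif u=\big[\nu\Delta u-(u\cdot\nabla)u+\nabla p-g(|u|^2)u\big]\dif t+\sum_{j=1}^m\sigma_j\,\dif W^j_t,\qquad \div u=0.
\end{align}
Here $\nu>0$, the $W^j$ are independent Brownian motions, and the $\sigma_j$ are divergence free trigonometric polynomials. We assume that $g:\mR_+\to\mR$ is smooth and that
\begin{align}\label{g}
g(r)=\beta r-\kappa\quad\mbox{for }r\geq r_0,\qquad 4\beta\nu>1.
\end{align}
The taming function $g_N$ of R\"ockner and Zhang \cite{RZ} vanishes on $[0,N]$ and equals $(r-N)/\nu$ on $[N+1,\infty)$, so it satisfies \eqref{g} for all $\nu$ and $N$. An affine $g$ gives the critical convective Brinkman-Forchheimer equation (cf. \cite{HR}).

In \cite{RZ}, after establishing well-posedness, R\"ockner and Zhang proved that the invariant measure is unique if the first $m$ Stokes eigenfunctions are forced and $m$ is large in terms of $N$ and of the strength of the noise \cite[Theorem 5.1]{RZ}. For the 2D Navier-Stokes equation, Hairer and Mattingly \cite{HM06} had found a geometric condition on the forced modes which involves none of the parameters. An optimal result of this kind for the tamed equation was left open in \cite{RZ}. Later work includes the existence of invariant measures on $\mR^3$ \cite{BD} and asymptotic log-Harnack inequalities for Brinkman-Forchheimer equations forced on a block of low modes \cite{Mo}. We know of no result for \eqref{NS0} with a noise chosen independently of the parameters.

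The general theories of hypoelliptic SPDEs do not settle the question. The one in \cite{HM11} concerns polynomial nonlinearities, and \cite{GH} treats smooth ones under a bracket condition on the whole phase space. The recent criterion of Liu and Lu \cite{LL} requires the Malliavin derivative to have dense range almost surely, for every initial value. For \eqref{NS0} this can fail even for noises that we prove to be mixing (Remark \ref{Beltrami}).

In this paper we prove the following, for every $\nu$ and every $g$ satisfying \eqref{g}. By mixing we mean that all solutions converge in law to a unique invariant measure, exponentially fast, in every Sobolev norm and uniformly in the initial value, and that no proper closed subspace carries this measure.
\begin{enumerate}[(a)]
\item If the span of the $\sigma_j$ is translation invariant, the equation is mixing if and only if the forced wave vectors generate $\mZ^3$ (Theorem \ref{Fourier}). Nothing is required of their lengths or polarizations.
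\item The equation is mixing with $m=1$, for almost every zero-free $\sigma_1$ in the first Stokes eigenspace, or in any larger finite dimensional space of trigonometric polynomials (Theorem \ref{One}).
\end{enumerate}
Thus the threshold in \cite[Theorem 5.1]{RZ} can be replaced by $12$ for every choice of the eigenbasis, and by $1$ for a suitable choice.

The proof takes place in the region where $|u|^2>r_0$ everywhere, in which the drift is a cubic polynomial. The cubic term produces constant Lie brackets, but these may miss half of the Fourier modes, and the other brackets depend on $u$. Our main observation is that the radial vector field $u\mapsto u$ is a limit of brackets. This allows us to separate the linear, quadratic and cubic parts of the drift and to use each on its own. An orthogonal projection argument reduces the presence of the radial field to a finite rank condition, which can be checked for a single forced field.

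Several tools come from earlier work. The fast controls follow Agrachev and Sarychev \cite{AS} and Glatt-Holtz, Herzog and Mattingly \cite{GHM}. The use of Brownian roughness to generate brackets goes back to Mattingly and Pardoux \cite{MP}; see also \cite{FS,GH}. Compensating a compact derivative by a control operator with dense range is an idea of Kuksin, Nersesyan and Shirikyan \cite{KNS}, developed for Gaussian noise by Lian, Liu and Lu \cite{LLL} and in \cite{LL}. As in \cite{LLL}, we only need the compensation to succeed part of the time. The final contraction argument is that of Hairer, Mattingly and Scheutzow \cite{HMS}. Fourier computations for the 3D quadratic term appear in \cite{Ro}.

Two questions are not answered here. If the wave vectors do not generate $\mZ^3$, we obtain an invariant measure on a proper subspace, but we do not decide whether there are others; see \cite{HS} for this problem in 2D. Also, one may expect mixing for every noise whose fields are not all fixed by a nontrivial Euclidean motion. We prove this only under the conditions of Theorem \ref{Main}, which cover (a) and (b).

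Section 2 contains the assumptions and the basic estimates. In Section 3 we prove a general criterion for mixing. It is applied to translation invariant forcing in Section 4 and to a single Brownian motion in Section 5. The pathwise estimates are proved in the Appendix.

\section{Preliminaries}

\subsection{Notations and Assumptions}
Let $\mH^0$ be either the space of all divergence free fields in $L^2(\mT^3;\mR^3)$, or its subspace of fields with mean zero. All results hold for both choices. Let $\sP$ be the orthogonal projection onto $\mH^0$. In the second case, which is the setting of \cite[Section 5]{RZ}, $\sP$ also removes the mean of the taming term. (The unit torus of \cite{RZ} is brought to ours by rescaling $x$ and $u$, which preserves $\beta\nu$.) We write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product and norm of $L^2$. The associated Sobolev spaces are $(\mH^r,\|\cdot\|_r)$, and $\mH^\infty:=\bigcap_r\mH^r$. The standard basis of $\mR^3$ is $e_1,e_2,e_3$.

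Put $a\odot b:=\frac12(a\otimes b+b\otimes a)$. For a symmetric matrix field $M$, set
$$
K_Mu:=\sP\big((\tr M)u+2Mu\big).
$$
We shall use the symmetric multilinear maps
\begin{align*}
B(a,b)&:=\sP\div(a\odot b),\\
K(a,b,c)&:=K_{a\odot b}\,c=\sP\big((a\cdot b)c+(b\cdot c)a+(c\cdot a)b\big).
\end{align*}
With $G(u):=g(|u|^2)u$ and $Q\xi:=\sum_j\xi_j\sigma_j\in\mH^0$, equation \eqref{NS0} becomes
\begin{align}\label{NS}
\dif u=A(u)\dif t+Q\,\dif W_t,\qquad A(u):=\nu\Delta u-B(u,u)-\sP G(u).
\end{align}
On the open set $\cU:=\{u\in\mH^2:\min_x|u(x)|^2>r_0\}$, the drift $A$ coincides with
\begin{align}\label{F}
F(u):=(\nu\Delta+\kappa)u-B(u,u)-\tfrac\beta3K(u,u,u).
\end{align}

Let $\cC$ be the smallest linear space that contains $\Ran Q$ and is stable under $K$. Let $\cV$ be the smallest one that contains $\Ran Q$ and is stable under $K$, $B$ and $\Delta$. Both consist of trigonometric polynomials. Let $\cM$ be the linear span of $\{a\odot b:a,b\in\cC\}$. Our assumptions on the noise are:
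\begin{enumerate}[\bf (H1)]
\item $\cC$ contains a field without zeros.
\item The identity matrix $I$ belongs to the $L^2$-closure of $\cM$.
\item $\cV$ is dense in $\mH^0$.
\end{enumerate}
They depend only on $\Ran Q$, and remain true when $\Ran Q$ is enlarged.

\subsection{Estimates on $A$ and on the Solutions}

\begin{lemma}\label{Mono}
There are $c_0,C_0>0$ such that for all $u,w\in\mH^2$,
$$
\<DA(u)w,w\>\leq-c_0\|\nabla w\|^2-c_0\big\||u||w|\big\|^2+C_0\|w\|^2 .
$$
\end{lemma}
\begin{proof}
For $0<c_0<\nu$,
$$
-2\<B(u,w),w\>=\<(w\cdot\nabla)w,u\>\leq(\nu-c_0)\|\nabla w\|^2+\frac{\||u||w|\|^2}{4(\nu-c_0)}.
$$
By \eqref{g}, the matrix $DG(u)-\beta(|u|^2I+2u\otimes u)$ is bounded. It remains to take $c_0$ so small that $1/(4(\nu-c_0))\leq\beta-c_0$.
\end{proof}

Let $\Omega:=C_0(\mR_+;\mR^m)$, with Wiener measure $\mP$, and put $|\om|_T:=\sup_{t\leq T}|\om(t)|$. We solve \eqref{NS} for every $\om\in\Omega$, by writing $u=v+Q\om$ with $v'=A(v+Q\om)$. The solution is denoted by $\Phi_t(u_0,\om)$. The next lemma is proved in the Appendix.

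\begin{lemma}\label{Path}
(i) For $u_0\in\mH^1$ the solution is global and unique, and
\begin{align}\label{Lip}
\|\Phi_t(u_0,\om)-\Phi_t(u_0',\om)\|\leq e^{C_0t}\|u_0-u_0'\|.
\end{align}
Hence $\Phi_t(\cdot,\om)$ extends to $\mH^0$.

(ii) For $0<s<T$ and $r\geq0$, there are $C$ and $q$ such that for all $\om$,
$$
\sup_{u_0\in\mH^0}\ \sup_{t\in[s,T]}\|\Phi_t(u_0,\om)\|_r\leq C(1+|\om|_T)^q.
$$

(iii) $\Phi$ is continuous from $\mR_+\times\mH^2\times\Omega$ to $\mH^2$. For $t>0$, $\Phi_t$ is continuous from $\mH^0\times\Omega$ to every $\mH^r$.
\end{lemma}

By (ii), there is a set $\cD_0\subset\mH^\infty$, compact in every $\mH^r$, such that
\begin{align}\label{D0}
\Phi_1(\mH^0,\om)\subset\cD_0\quad\mbox{whenever }|\om|_1\leq1.
\end{align}
The semigroup $\bT_t\phi(u_0):=\mE\,\phi(\Phi_t(u_0,\cdot))$ is Feller on $\mH^0$. By (ii) and the Krylov-Bogoliubov argument it has an invariant probability measure. Every such measure is carried by $\mH^\infty$ and has finite moments in each $\mH^r$. In particular, the invariant measures are the same as on the phase space $\mH^1$ of \cite{RZ}.

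\begin{definition}\label{DefM}
We say that \eqref{NS} is mixing if it has exactly one invariant probability measure $\mu$, and the following hold.
\begin{enumerate}[(i)]
\item There is $\gamma>0$, and for each $r\in\mN$ a constant $C_r$, such that for all $t\geq1$ and all Lipschitz functions $\phi$ on $\mH^r$,
$$
\sup_{u_0\in\mH^0}\Big|\bT_t\phi(u_0)-\int\phi\,\dif\mu\Big|\leq C_re^{-\gamma t}\,{\rm Lip}_{\mH^r}(\phi).
$$
\item No proper closed linear subspace of $\mH^0$ has $\mu$-measure one.
\end{enumerate}
\end{definition}

\subsection{The Difference of Two Solutions}\label{Diff}
Fix $t_0>0$, and let $\sH$ be the Cameron-Martin space on $[0,t_0]$. Let $u$ and $\tilde u$ start in $\mH^2$ and be driven by $\om$ and $\om+h$, where $h\in\sH$. Then $w:=\tilde u-u$ solves
$$
w'=L(t)w+Qh',\qquad L(t):=\int_0^1DA\big(u(t)+\theta w(t)\big)\dif\theta .
$$
If $\cJ_{s,t}$ is the propagator of $L$, this gives
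\begin{align}\label{Sec}
w(t_0)=\cJ w(0)+\cA h,\qquad \cJ:=\cJ_{0,t_0},\quad\cA h:=\int_0^{t_0}\cJ_{s,t_0}Qh'(s)\dif s.
\end{align}
The operator $L(t)-\nu\Delta$ is bounded from $\mH^0$ to $\mH^{-1}$, and depends continuously in norm on $(u(t),\tilde u(t))\in L^\infty\times L^\infty$. By Duhamel's formula, $\cJ$ maps $\mH^0$ boundedly into $\mH^{1/2}$, so it is compact on $\mH^0$. The same formula shows that $\cJ$ and $\cA:\sH\to\mH^0$ depend continuously, in operator norm, on $u,\tilde u\in C([0,t_0];L^\infty)$.

When $\tilde u=u=\Phi_\cdot(u_0,\om)$, we denote these operators by $\cJ^{u_0,\om}$ and $\cA^{u_0,\om}$. The second is the Malliavin derivative of $\Phi_{t_0}$.

\section{Ergodicity: A Criterion for Exponential Mixing}

\begin{theorem}\label{Main}
Under {\bf (H1)}--{\bf (H3)}, equation \eqref{NS} is mixing for every $\nu>0$ and every $g$ satisfying \eqref{g}.
\end{theorem}

The proof has three parts. We first show that, with positive probability, all solutions enter $\cU$, and also that they all come close to each other. We then prove that the Malliavin derivative has dense range inside $\cU$. A coupling combines these facts.

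\subsection{Two Controllability Properties}
Let $\cS$ be the closure of $\{\Phi_t(\cdot,\om):t>0,\ \om\in\Omega\}$ among the continuous maps of $\mH^0$ into itself, for uniform convergence on compact sets. Composition is separately continuous in this topology, so $\cS$ is a semigroup. Write $\theta_au:=u+a$.

\begin{lemma}\label{Trans}
For every $a\in\cC$, we have $\theta_a\in\cS$.
\end{lemma}
\begin{proof}
The trigonometric polynomials $a\in\mH^0$ with $\theta_{\lambda a}\in\cS$ for all $\lambda\in\mR$ form a linear space $\cC'$. By Lemma \ref{Mono}, for any smooth curve $y$ in $\mH^\infty$ and smooth $\om$,
\begin{align}\label{Res}
\|\Phi_t(y(0),\om)-y(t)\|\leq e^{C_0t}\int_0^t\|y'-A(y)-Q\om'\|\,\dif s.
\end{align}
Let $u_0\in\mH^\infty$. Taking $\om_\eps(t)=t\xi/\eps$ and $y=u_0+Q\om_\eps$ on $[0,\eps]$, we get $\Phi_\eps(u_0,\om_\eps)\to u_0+Q\xi$ as $\eps\downarrow0$. Next, for $a\in\cC'$, take $\om=0$ and
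$$
y(t)=u_0+\eps^{-1}a-\beta\eps^{-3}t\,\sP(|a|^2a),\qquad t\in[0,\eps^3].
$$
The integrand in \eqref{Res} is $O(\eps^{-2})$, so
$$
\theta_{-a/\eps}\circ\Phi_{\eps^3}(\cdot,0)\circ\theta_{a/\eps}\,(u_0)\to u_0-\tfrac\beta3K(a,a,a).
$$
Both families of maps are equi-Lipschitz by \eqref{Lip}. Hence they converge uniformly on compact subsets of $\mH^0$. It follows that $\Ran Q\subset\cC'$ and, replacing $a$ by its multiples, that $K(a,a,a)\in\cC'$. By polarization, $\cC\subset\cC'$.
\end{proof}

\begin{proposition}\label{Reach}
Under {\bf (H1)}, there are $t_1>0$, a set $\cD_1\subset\cU$ compact in $\mH^2$, and an event $O$ of positive probability depending on $\om|_{[0,t_1]}$, such that $\Phi_{t_1}(\mH^0,\om)\subset\cD_1$ for all $\om\in O$.
\end{proposition}
\begin{proof}
A large multiple $a$ of a zero-free element of $\cC$ satisfies $\cD_0+a\subset\cU$. By compactness, $\Phi_s(\cD_0+a,0)\subset\cU$ for some small $s>0$. Since $\Phi_s(\cdot,0):\mH^0\to\mH^2$ is continuous, Lemma \ref{Trans} yields $t$ and $\om_*$ with $\Phi_t(\cD_0,\om_*)\subset\cU$. The same inclusion holds for all paths in a neighbourhood of $\om_*$. Choose a compact subset $\Omega'$ of this neighbourhood with positive measure, and put $\cD_1:=\Phi_t(\cD_0\times\Omega')$. We conclude by \eqref{D0} and the independence of increments, with $t_1=1+t$.
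\end{proof}

\begin{proposition}\label{Sync}
Suppose $Q\neq0$. For every $\delta>0$ there is $t_2>0$ such that, with positive probability, $\Phi_{t_2}(\mH^0,\om)$ has diameter at most $\delta$ in $\mH^0$.
\end{proposition}
\begin{proof}
We may assume $\sigma:=\sigma_1\neq0$. Then $\sigma$ vanishes only on a null set. For $\Lambda$ large enough,
\begin{align}\label{Gap}
c_0\|\nabla w\|^2+\tfrac12c_0\Lambda^2\big\||\sigma||w|\big\|^2\geq(C_0+1)\|w\|^2,\qquad w\in\mH^1.
\end{align}
Indeed, otherwise Rellich's theorem would give $w$ with $\|w\|=1$ and $|\sigma||w|=0$.

Let $\om_n(t):=(\Lambda\sin nt,0,\dots,0)$. Consider two solutions $u=v+Q\om_n$ and $\tilde u=\tilde v+Q\om_n$, and put $w:=\tilde u-u$. Pointwise,
$$
\int_0^1|u+\theta w|^2\dif\theta\geq\tfrac12\Lambda^2|\sigma|^2(1-\cos2nt)+\Lambda\sin(nt)\,(v+\tilde v)\cdot\sigma .
$$
By Lemma \ref{Mono} and \eqref{Gap},
$$
\tfrac12\tfrac{\dif}{\dif t}\|w\|^2\leq-\|w\|^2+f_1(t)\cos2nt+f_2(t)\sin nt,
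$$
where $f_1=\frac12c_0\Lambda^2\int|\sigma|^2|w|^2$ and $f_2=-c_0\Lambda\int((v+\tilde v)\cdot\sigma)|w|^2$. Since $v'=A(u)$ and $\tilde v'=A(\tilde u)$, Lemma \ref{Path}(ii) bounds $f_1,f_2$ in $C^1([1,T])$, uniformly in $n$ and in the initial values. It bounds $\|w(1)\|$ in the same way. Integrating by parts in time, we find
$$
\|w(T)\|^2\leq Ce^{-2(T-1)}+C_T/n.
$$
Choose $T$ and then $n$ so that $\Phi_T(\cD_0,\om_n)$ has diameter at most $\delta/2$. For all $\om$ near $\om_n$ the diameter is at most $\delta$, and \eqref{D0} finishes the proof.
\end{proof}

\subsection{The Range of the Malliavin Derivative}
Call a path $\om$ \emph{rough} if, for every rational $t$, each point of $\mR^m$ is a limit point of $(\om(t+s)-\om(t))/\sqrt s$ as $s\downarrow0$. Almost every path is rough. Indeed, by scaling and Fatou's lemma, this quotient visits a given ball for infinitely many $s=1/n$ with positive probability, and Blumenthal's law makes the probability one.

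\begin{proposition}\label{Dense}
Assume {\bf (H2)} and {\bf (H3)}. If $\om$ is rough and $u(t):=\Phi_t(u_0,\om)\in\cU$ for all $t\in[0,t_0]$, then $\cA^{u_0,\om}$ has dense range in $\mH^0$.
\end{proposition}
\begin{proof}
Let $\varphi$ be orthogonal to the range, and put $\psi(t):=\cJ_{t,t_0}^*\varphi$. Then $\psi\in C([0,t_0];\mH^0)$, and
$$
\psi'=-DF(u)^*\psi,\qquad \psi(t_0)=\varphi,\qquad\<\psi(t),\sigma_j\>=0 .
$$
By parabolic regularity, $\psi$ and $v=u-Q\om$ are $C^1$ functions from $(0,t_0)$ to $\mH^\infty$.

Let $\fP$ be the smallest linear space of maps $\mH^\infty\to\mH^\infty$ which contains the identity and the constant maps equal to trigonometric polynomials, and is stable under $\Delta$, $B$ and $K$. It is a Lie algebra for $[X,Y]:=DY\,X-DX\,Y$. Its elements are polynomials, and it contains their homogeneous parts. For $Y\in\fP$ and smooth $u$, the operator $DY(u)$ has finite order on the whole Sobolev scale. Define
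\begin{align*}
\fA&:=\{Y\in\fP:\<\psi(t),Y(u(t))\>=0\mbox{ for all }t\in(0,t_0)\},\\
\fN&:=\{X\in\fP:[X,\fA]\subset\fA\}.
\end{align*}
By Jacobi's identity, $\fN$ is a Lie algebra and $\fI:=\fN\cap\fA$ is an ideal of $\fN$.

\emph{Step 1: $\sigma_j\in\fI$ and $F\in\fN$.} Let $Y\in\fA$ and $f(t,\xi):=\<\psi(t),Y(v(t)+Q\xi)\>$. This is a polynomial in $\xi$ with coefficients that are $C^1$ in $t$, and $f(t,\om(t))=0$. For rational $t$ and $\zeta_s:=\om(t+s)-\om(t)$, we therefore have
$$
\nabla_\xi f(t,\om(t))\cdot\zeta_s=O(s+|\zeta_s|^2).
$$
Divide by $\sqrt s$ and use roughness. This gives $\nabla_\xi f(t,\om(t))=0$ for rational $t$, and hence for all $t$. In other words, $[\sigma_j,Y]\in\fA$.

Repeating the argument, all $\xi$-derivatives of $f$ vanish at $(t,\om(t))$. Thus $f\equiv0$, and
$$
0=(\p_tf)(t,\om(t))=\<\psi(t),[F,Y](u(t))\>.
$$

\emph{Step 2: the radial field $X_0(u):=u$ belongs to $\fN$.} For constant maps $a,b,c$,
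$$
[a,[b,F]](u)=-2B(a,b)-2\beta K(a,b,u),\qquad[a,[b,[c,F]]]=-2\beta K(a,b,c).
$$
The second identity shows that $\cC\subset\fI$. The first then shows that $\fN$ contains
$$
X_M(u):=\sP\div M+\beta K_Mu,\qquad M\in\cM.
$$
By {\bf (H2)}, take $M_n\in\cM$ with $M_n\to I$ in $L^2$. For smooth $y$, we have $K_{M_n}y\to5y$ in $\mH^0$ and $X_{M_n}(y)\to5\beta y$ in $\mH^{-1}$. Since $\psi(t)$ is smooth, for every $Y\in\fA$,
$$
0=\<\psi(t),[X_{M_n},Y](u(t))\>\to5\beta\<\psi(t),[X_0,Y](u(t))\>.
$$

\emph{Step 3.} If $Y$ is homogeneous of degree $d$, then $[X_0,Y]=(d-1)Y$. Hence $\fN$ contains the homogeneous parts of its elements. In particular, it contains $F_1(u):=(\nu\Delta+\kappa)u$ and $F_2(u):=B(u,u)$. As $[a,F_1]=(\nu\Delta+\kappa)a$ and $[a,[b,F_2]]=2B(a,b)$, the constant maps in $\fI$ form a space stable under $\Delta$, $B$ and $K$. Therefore $\cV\subset\fI$. By {\bf (H3)}, $\psi$ vanishes on $(0,t_0)$, and so $\varphi=0$.
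\end{proof}

\subsection{Coupling}
Let $\cD_1$ be given by Proposition \ref{Reach}. By compactness, we can fix $t_0>0$ such that all solutions starting in $\cD_1$, with $|\om|_{t_0}$ small enough, stay in $\cU$ on $[0,t_0]$. In this subsection paths are restricted to $[0,t_0]$ where appropriate. Fix a compact set $\Omega_0$ of such small paths, all of them rough, with $\mP(\Omega_0)>0$. Proposition \ref{Dense} applies at every point of $\cD_1\times\Omega_0$.

\begin{lemma}\label{Coup}
For every $\eps\in(0,1)$ there are $\delta_\eps,C_\eps>0$ with the following property. Let $u_0,u_0'\in\cD_1$ and $\varrho:=\|u_0-u_0'\|\leq\delta_\eps$. There is a coupling $(\om,\om')$ of two Wiener paths such that, outside an event of probability at most $C_\eps\varrho$,
$$
\|\Phi_{t_0}(u_0,\om)-\Phi_{t_0}(u_0',\om')\|\leq
\begin{cases}\eps\varrho,&\om\in\Omega_0,\\ e^{C_0t_0}\varrho,&\om\notin\Omega_0.\end{cases}
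$$
\end{lemma}
\begin{proof}
For $y\in\cD_1\times\Omega_0$, the operator $\cJ^y$ is compact and $\cA^y$ has dense range. So there is a finite rank operator $R_y:\mH^0\to\sH$ with $\|\cJ^y+\cA^yR_y\|<\eps$. The topologies of $\mH^0$ and $\mH^2$ agree on $\cD_1$. By Subsection \ref{Diff}, there is thus $\delta_y>0$ such that
\begin{align}\label{Contr}
\big\|\Phi_{t_0}\big(u_0',\om+R_y(u_0'-u_0)\big)-\Phi_{t_0}(u_0,\om)\big\|\leq\eps\|u_0'-u_0\|
\end{align}
whenever $u_0,u_0'\in\cD_1$, $\|u_0'-u_0\|\leq\delta_y$, and $(u_0,\om)$ lies in the open ball of centre $y$ and radius $\delta_y$ for the norm $\|u_0\|+|\om|_{t_0}$.

Cover $\cD_1\times\Omega_0$ by finitely many of these balls, with centres $y_i$. Choose Lipschitz functions $\chi_i\geq0$, vanishing outside the respective balls, with $\sum\chi_i\leq1$ everywhere and $\sum\chi_i=1$ on $\cD_1\times\Omega_0$. Put $\delta_\eps:=\min_i\delta_{y_i}$ and $h_i:=R_{y_i}(u_0'-u_0)$.

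Draw a Wiener path $\om$. Given $\om$, set $\tilde\om:=\om+h_i$ with probability $\chi_i(u_0,\om)$, and $\tilde\om:=\om$ with the remaining probability. By \eqref{Contr} and \eqref{Lip}, the pair $(\om,\tilde\om)$ satisfies the desired bounds. The law of $\tilde\om$ has density
$$
1+\sum_i\big[\chi_i(u_0,\om-h_i)Z_{h_i}(\om)-\chi_i(u_0,\om)\big]
$$
with respect to $\mP$, where $Z_h$ is the Cameron-Martin density. Since $\mE|Z_h-1|\leq\|h\|_{\sH}$ and the $\chi_i$ are Lipschitz, this law is within $C_\eps\varrho$ of $\mP$ in total variation. A maximal coupling now provides a Wiener path $\om'$ that differs from $\tilde\om$ with probability at most $C_\eps\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $\tau:=t_1+t_0$, $\ell:=e^{C_0\tau}$ and $p:=\mP(O)\mP(\Omega_0)$. It is important that $p$ does not depend on $\eps$. Choose $\alpha\in(0,1]$ with $(1-p)\ell^\alpha<1$, then $\eps$, and finally $\delta\in(0,1]$, so that
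$$
\ell\delta\leq\delta_\eps,\qquad\vartheta:=(1-p+p\eps^\alpha)\ell^\alpha+C_\eps\ell\delta<1.
$$
Define the metric $d(u,u'):=1\wedge(\|u-u'\|/\delta)^\alpha$, and let $[\phi]$ be the Lipschitz constant of $\phi$ for $d$. Note that $\osc\phi\leq[\phi]$, and that $\bT_t$ does not increase oscillations.

Let $[\phi]\leq1$ and $\varrho:=\|u-u'\|<\delta$. Use the same noise for both solutions on $[0,t_1]$. On $[t_1,\tau]$, apply Lemma \ref{Coup} if $O$ has occurred, and \eqref{Lip} otherwise. The Markov property gives
$$
|\bT_\tau\phi(u)-\bT_\tau\phi(u')|\leq(1-p+p\eps^\alpha)(\ell\varrho/\delta)^\alpha+C_\eps\ell\varrho\leq\vartheta\,d(u,u').
$$
In particular $[\bT_\tau\phi]\leq1$. Consequently the same bound $\vartheta\, d(u,u')$ holds for $\bT_{n\tau}$, for all $n\geq1$.

By Proposition \ref{Sync}, there are $t_2,p_2>0$ such that, with probability at least $p_2$, all solutions are within $d$-distance $1/2$ of each other at time $t_2$. Hence $\osc\bT_t\phi\leq1-p_2/2$ for $t\geq t_2$. For $n\tau\geq t_2$ we conclude that
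$$
[\bT_{n\tau}\phi]\leq\max\{\vartheta,1-p_2/2\}\,[\phi].
$$
Iterating, we get $\osc\bT_t\phi\leq Ce^{-2\gamma t}[\phi]$ for some $\gamma>0$. Therefore the invariant measure $\mu$ is unique.

By Kantorovich duality, the law of $\Phi_t(u_0,\cdot)$ and $\mu$ have a coupling $(X,Y)$ with $\mE\,d(X,Y)\leq Ce^{-2\gamma t}$. Interpolation between $\mH^0$ and $\mH^{2r}$ gives
$$
\|X-Y\|_r\leq d(X,Y)^{1/2}\big(1+\|X-Y\|_{2r}\big).
$$
By Lemma \ref{Path}(ii) and the Markov property, the last factor has a second moment that is bounded uniformly in $u_0$ and $t\geq1$. The Cauchy-Schwarz inequality proves (i) of Definition \ref{DefM}.

For (ii), let $\varphi$ be orthogonal to the support of $\mu$. Since $\Phi_t$ is continuous and $\mP$ has full support, the support of $\mu$ is invariant under every $\Phi_t(\cdot,\om)$. By Proposition \ref{Reach}, it contains some $u_0\in\cD_1$. For $\om\in\Omega_0$ and $h\in\sH$, we have $\<\varphi,\Phi_{t_0}(u_0,\om+sh)\>=0$ for all $s$. Differentiating at $s=0$ with \eqref{Sec}, we get $\<\varphi,\cA^{u_0,\om}h\>=0$. So $\varphi=0$ by Proposition \ref{Dense}.
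\end{proof}

\begin{remark}\label{Aff}
If $g$ is affine, then $A=F$ everywhere. One may take $\cU=\mH^2$ and $\cD_1=\cD_0$, and {\bf (H1)} is not needed.
\end{remark}

\section{Translation Invariant Forcing: The Optimal Condition}

Let $X\subset\mH^0$ be a translation invariant linear space of trigonometric polynomials. Its complexification is $\bigoplus_kX_ke^{ik\cdot x}$, where $X_k$ is a complex subspace of $k^\perp$ and $X_{-k}=\overline{X_k}$. Put
$$
Z(X):=\{k\in\mZ^3\setminus\{0\}:X_k\neq0\}.
$$
The dot product, $B$ and $K$ are extended complex multilinearly.

\begin{theorem}\label{Fourier}
Suppose that $\Ran Q$ is translation invariant. For every $\nu>0$ and every $g$ satisfying \eqref{g}, the following are equivalent:
\begin{enumerate}[(i)]
\item $Z(\Ran Q)$ generates the group $\mZ^3$;
\item {\bf (H1)}--{\bf (H3)} hold;
\item equation \eqref{NS} is mixing.
\end{enumerate}
\end{theorem}

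For example, it suffices to force $b_j\cos x_j$ and $b_j\sin x_j$, $j=1,2,3$, with arbitrary nonzero vectors $b_j\perp e_j$ and arbitrary positive amplitudes. By the theorem, six is the smallest possible number of forced fields in this class.

We call $k\in Z(X)$ \emph{full} if $X_k$ has dimension two. Let $\pi_k$ be the orthogonal projection onto $k^\perp$.

\begin{lemma}\label{Alg}
Suppose that $X$ is stable under $K$ and that $Z:=Z(X)$ generates $\mZ^3$. Then every $k\in Z$ is full. If $X$ is also stable under $B$, it contains all trigonometric polynomials in $\mH^0$.
\end{lemma}
\begin{proof}
For $a\in X_k$, $b\in X_{k'}$, $c\in X_l$ and $k+k'+l\neq0$, stability under $K$ gives
\begin{align}\label{Rule}
\pi_{k+k'+l}\big((a\cdot b)c+(b\cdot c)a+(c\cdot a)b\big)\in X_{k+k'+l}.
\end{align}
We use two consequences, for $k,l\in Z$.
\begin{enumerate}[($1^o$)]
\item For $a\in X_k$, the space $X_l$ is invariant under $\pi_l\Re(a\otimes\bar a)\pi_l$.
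\item If $X_k$ contains a real unit vector $n$ and $k\cdot l\geq0$, then $l+2k\in Z$.
\end{enumerate}
For ($1^o$), take $k'=-k$ and $b=\bar a$. For ($2^o$), take $k'=k$, $a=b=n$ and $c\neq0$. If the vector in \eqref{Rule} vanished, $c$ would be parallel to $(I-\frac23n\otimes n)(l+2k)$. But the product of this vector with $l$ is $|l|^2+2k\cdot l-\frac23(n\cdot l)^2>0$, whereas $c\cdot l=0$.

\emph{Step 1: some element of $Z$ is full.} Suppose instead that each $X_l$, $l\in Z$, is spanned by one vector $a_l$, chosen real whenever possible.

Assume first that some $a_l$ is not real. By ($1^o$), its real and imaginary parts are independent eigenvectors of $\pi_l\Re(a_k\otimes\bar a_k)\pi_l$ with the same eigenvalue. So this operator is scalar on $l^\perp$, for each $k\in Z$. The case $k=l$ shows that $\Re(a_l\otimes\bar a_l)$ is a multiple of $\pi_l$, and this applies to every non-real $a_l$. Now let $k\in Z$ be arbitrary. If $a_k$ is not real, then $\pi_l\pi_k\pi_l$ is scalar on $l^\perp$, whence $k\parallel l$. If $a_k$ is real, then $\pi_la_k=0$, whence $k\perp l$. Some $k\in Z$ is not parallel to $l$, and for this $k$, ($2^o$) gives $l+2k\in Z$. This vector is neither parallel nor orthogonal to $l$, a contradiction.

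Hence all $a_l$ are real. Applying ($2^o$) repeatedly with $k$ or $-k$, we see that $Z$ contains infinitely many points of each line $l+\mR k$, where $k,l\in Z$. If a polynomial vanishes on $Z$, its translates along $k$ therefore also vanish on $Z$. Since $Z$ spans $\mR^3$, the polynomial is zero.

Among the $a_k$ there are two non-parallel vectors $a,a'$, since no direction is orthogonal to all of $Z$. By ($1^o$), each of $\pi_la$ and $\pi_la'$ is parallel or orthogonal to $a_l$. So they are parallel or orthogonal to each other, that is,
$$
\det(a,a',l)\,\big(|l|^2\,a\cdot a'-(a\cdot l)(a'\cdot l)\big)=0,\qquad l\in Z.
$$
Neither factor is the zero polynomial in $l$, which is again a contradiction.

\emph{Step 2: all elements of $Z$ are full.} Let $k$ be full and $l\in Z$. If $k\cdot l\neq0$, then $\pi_lk^\perp=l^\perp$. By ($1^o$), $X_l$ is invariant under $n\otimes n$ for every real $n\perp l$, so $l$ is full. If $k\cdot l=0$, then $l+2k\in Z$ by ($2^o$). The previous case shows first that $l+2k$ is full, and then that $l$ is full.

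\emph{Step 3: $Z$ contains every nonzero sum of an odd number of its elements.} Let $k,k',l\in Z$. If all three are parallel and their sum is nonzero, take $a=b=c$ real in \eqref{Rule}. Otherwise we may assume that $k$ and $k'$ are not parallel. We claim that the vectors $(a\cdot b)c+(b\cdot c)a+(c\cdot a)b$, with real $a\perp k$, $b\perp k'$, $c\perp l$, span $\mR^3$.

Let $z$ be orthogonal to all of them. Let $n$ be a unit normal to $k$ and $k'$, and put $\eta:=n\times k$ and $\eta':=n\times k'$. The choices $(a,b)=(\eta,n),(n,\eta'),(n,n)$ show that
$$
(n\cdot z)\eta+(\eta\cdot z)n,\qquad(n\cdot z)\eta'+(\eta'\cdot z)n,\qquad z+2(n\cdot z)n
$$
all lie in $\mR l$. The first two force $n\cdot z=0$, and then the third gives $z\in\mR l$. If $z\neq0$, then $l\perp n$, so $\eta\cdot z=\eta'\cdot z=0$. As $n,\eta,\eta'$ is a basis, $z=0$, and the claim holds.

Thus $k+k'+l\in Z$ unless this sum is zero. A nonzero sum of an odd number ($\geq3$) of elements of $Z$ has three terms with nonzero sum. Step 3 follows by induction.

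\emph{Step 4.} Let $X$ be stable under $B$. Take non-parallel $k,k'\in Z$, with $n,\eta'$ as above. Then
$$
2B(ne^{ik\cdot x},\eta'e^{ik'\cdot x})=i(\eta'\cdot k)\,n\,e^{i(k+k')\cdot x}\neq0.
$$
So $l:=-k-k'\in Z$, and $0=k+k'+l$. Every sum of elements of $Z$ is therefore an odd sum, and $Z=\mZ^3\setminus\{0\}$. If $\mH^0$ contains the constants, the claim in Step 3, applied to this triple, shows that they belong to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fourier}]
Assume (i). The spaces $\cC$ and $\cV$ are translation invariant, so Lemma \ref{Alg} applies to them. It gives {\bf (H3)} at once. For $k\in Z(\cC)$ and orthonormal $n,n'\perp k$, the field $n\cos(k\cdot x)+n'\sin(k\cdot x)$ belongs to $\cC$, which gives {\bf (H1)}. Adding the tensor squares of $n\cos(k\cdot x)$ and $n\sin(k\cdot x)$, we find $n\otimes n\in\cM$. A quadratic form that vanishes on three distinct planes is zero. Hence these matrices span all symmetric matrices, and {\bf (H2)} holds.

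Theorem \ref{Main} shows that (ii) implies (iii).

Finally, suppose that $Z(\Ran Q)$ generates a proper subgroup of $\mZ^3$. Then some nontrivial translation of $\mT^3$ fixes every $\sigma_j$. The fields fixed by it form a proper closed subspace of $\mH^0$, which is invariant under the flow by uniqueness. The Krylov-Bogoliubov argument produces an invariant measure on this subspace, so (iii) fails.
\end{proof}

\begin{remark}\label{Beltrami}
Let $g=g_N$, and let $\Ran Q$ be the six dimensional space $\{a:\curl a=a\}$. Its wave vectors are $\pm e_1,\pm e_2,\pm e_3$, so the equation is mixing. However, $B$ vanishes on this space. As long as $|u|^2<N$, the solution starting from $0$ stays in it, and so does the range of its Malliavin derivative. Thus the range fails to be dense with positive probability, and it is the taming term that spreads the noise.
\end{remark}

\section{Forcing by One Brownian Motion}

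Let $\mF_1$ be the first Stokes eigenspace. It has the basis $e_i\cos x_j$, $e_i\sin x_j$ with $i\neq j$, and dimension $12$. Let $\mF\subset\mH^0$ be any finite dimensional space of trigonometric polynomials containing $\mF_1$. The zero-free fields form an open subset of $\mF$. It is not empty, as it contains $(\cos x_3,\sin x_3,0)$.

\begin{theorem}\label{One}
There is a nonzero polynomial $\mathfrak p$ on $\mF$ with the following property. If $\sigma\in\mF$ has no zeros and $\mathfrak p(\sigma)\neq0$, then
$$
\dif u=A(u)\dif t+q\,\sigma\,\dif W^1_t
$$
is mixing for every $q\neq0$, every $\nu>0$ and every $g$ satisfying \eqref{g}. The same holds for every noise with $\sigma\in\Ran Q$. If $g$ is affine, $\sigma$ is allowed to have zeros.
\end{theorem}

We write $\cC(\sigma)$ and $\cV(\sigma)$ for the spaces generated by $\Ran Q=\mR\sigma$. We shall show that {\bf (H2)} and {\bf (H3)} each follow from the nonvanishing of a polynomial in $\sigma$.

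\subsection{The Identity Matrix}
For fields $a_1,\dots,a_n$ and a point $x$, consider the linear system
\begin{align}\label{Jet}
\Xi\,a_j(x)+\sum_{i=1}^3e_i\times S\,\p_ia_j(x)=0,\qquad j=1,\dots,n.
\end{align}
The $15$ unknowns are a symmetric $3\times3$ matrix $S$ and an arbitrary $3\times 3$ matrix $\Xi$.

\begin{lemma}\label{Proj}
Suppose that, for some $a_1,\dots,a_n\in\cC$, the system \eqref{Jet} has only the trivial solution for all $x$ in an open set of full measure. Then {\bf (H2)} holds.
\end{lemma}
\begin{proof}
On symmetric matrix fields in $L^2$, use the equivalent inner product
$$
\<M,M'\>_*:=\int\big(\tr M\tr M'+2\tr(MM')\big)\dif x.
$$
It satisfies $\<K_Ma,b\>=\<M,a\odot b\>_*$. Decompose $I=M_0+M_1$, with $M_0\in\overline\cM$ and $M_1\perp_*\cM$. For $a\in\cC$, the field $K_{M_1}a$ is orthogonal to $\cC$. It also lies in the $L^2$-closure of $\cC$, because it equals $5a-K_{M_0}a$ and $\cC$ is stable under $K$. Hence $K_{M_1}a=0$.

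With $S:=(\tr M_1)I+2M_1$, it follows that $\curl(Sa)=0$ in the sense of distributions, for all $a\in\cC$. By Leibniz' rule, $S$ and the distribution $\Xi$ defined by $\Xi y:=\sum_ie_i\times(\p_iS)y$ solve \eqref{Jet}. On the given open set this system has a smooth left inverse. So $S=0$ almost everywhere, and $M_1=0$.
\end{proof}

\begin{lemma}\label{P1}
There is a nonzero polynomial $\mathfrak p_1$ on $\mF$ such that {\bf (H2)} holds for $\cC(\sigma)$ whenever $\mathfrak p_1(\sigma)\neq0$.
\end{lemma}
\begin{proof}
Put $a_0:=\sigma$ and $a_j:=K(\sigma,\sigma,a_{j-1})$. Consider \eqref{Jet} for the eight fields $a_j$ and $K(a_j,a_j,a_j)$, $1\leq j\leq4$. Each $15\times15$ minor is a polynomial in $\sigma$ and a trigonometric polynomial in $x$. It suffices to show that some minor is not identically zero. Indeed, we can then apply Lemma \ref{Proj}, taking for $\mathfrak p_1$ the squared modulus of a nontrivial Fourier coefficient of that minor. For this purpose we may use complex $\sigma$ and complex $x$.

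Take $\sigma=\eta e^{ix_3}+e_2e^{ix_1}$ with $\eta=(1,i,0)$, so that $\eta\cdot\eta=0$. Set
$$
k(t):=(1,0,t),\qquad y(t):=(1+t^2)\pi_{k(t)}\eta=\big(t^2,\ i(1+t^2),\ -t\big).
$$
Then $\eta\cdot y(t)=-1$ and $y(t)\cdot y(t)=-(1+t^2)$. For $c\perp k(t)$,
$$
K(\eta e^{ix_3},\eta e^{ix_3},ce^{ik(t)\cdot x})=2(\eta\cdot c)\,\pi_{k(t+2)}\eta\ e^{ik(t+2)\cdot x}.
$$
Since $\eta\cdot e_2\neq0$, induction shows that $a_j$, $j\geq1$, has a unique frequency with largest third component. This frequency is $k(2j)$, and its coefficient is a nonzero multiple of $y(2j)$. For $K(a_j,a_j,a_j)$ the corresponding frequency is $3k(2j)$, again with a nonzero multiple of $y(2j)$ as coefficient.

Let $x=(0,0,-is)$ with $s\to+\infty$. After each equation is rescaled, \eqref{Jet} converges to
$$
\Xi y(t)+i\,k(t)\times Sy(t)=0=\Xi y(t)+3i\,k(t)\times Sy(t),\qquad t=2,4,6,8.
$$
Thus $\Xi y(t)$ and $k(t)\times Sy(t)$ vanish at four points. Having degree at most three, they vanish identically. The coefficients $y_0=ie_2$, $y_1=-e_3$, $y_2=\eta$ of $y(t)$ form a basis, so $\Xi=0$. Moreover, $Sy(t)=(\lambda+\lambda't)k(t)$ for some scalars $\lambda,\lambda'$, that is,
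$$
Sy_0=\lambda e_1,\qquad Sy_1=\lambda'e_1+\lambda e_3,\qquad Sy_2=\lambda'e_3.
$$
The symmetry relations $y_2\cdot Sy_0=y_0\cdot Sy_2$ and $y_2\cdot Sy_1=y_1\cdot Sy_2$ give $\lambda=0$ and $\lambda'=-\lambda'$. So $S=0$. The limiting system has rank $15$, and hence so does \eqref{Jet} for large $s$.
\end{proof}

\subsection{Generation of All Modes}

\begin{lemma}\label{P2}
There is a nonzero polynomial $\mathfrak p_2$ on $\mF$ such that $\cV(\sigma)$ contains all trigonometric polynomials in $\mH^0$ whenever $\mathfrak p_2(\sigma)\neq0$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\mF_1$. Any $\Delta$-stable space of trigonometric polynomials is stable under $\Pi$. By Lemma \ref{Alg}, applied to the space generated by $\mF_1$, the conclusion holds as soon as $\Pi\cV(\sigma)=\mF_1$. Now $\cV(\sigma)$ is spanned by expressions formed from $\sigma$ with $K$, $B$ and $\Delta$, and these are polynomial in $\sigma$. It is therefore enough to find one $\sigma\in\mF_1$ with $\Pi\cV(\sigma)=\mF_1$. The determinant of the projections of twelve suitable expressions will then serve as $\mathfrak p_2$.

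For a basis field $a=e_if(x_j)$ of $\mF_1$, where $f\in\{\cos,\sin\}$, the operator $L_a:=\Pi K(a,a,\cdot)$ is diagonal in this basis. Its eigenvalue on $e_{i'}\tilde f(x_{j'})$ is
$$
(1+2\delta_{ii'})\times\begin{cases}3/4,&j'=j,\ \tilde f=f,\\1/4,&j'=j,\ \tilde f\neq f,\\1/2,&j'\neq j.\end{cases}
$$
Fix $a:=e_1\cos x_3$ and
$$
b:=e_2\sin x_3+e_1\cos x_2+e_2\cos x_1+e_3(\cos x_1+\sin x_1+\cos x_2+\sin x_2).
$$
The eigenvalues of $L_a$ on the terms of $b$ are $1/4$, $3/2$ and $1/2$. So there is $w\in\mF_1$ with $3(L_a-\frac34)w=b$. Put $\sigma_\eps:=a+\eps w$.

Let $V_0$ be the set of values $c(0)$ of polynomial curves $c$ such that $c(\eps)\in\cV(\sigma_\eps)$ for all $\eps\neq0$. It is a linear space, stable under $K$, $B$ and $\Delta$, and it contains $a$. It also contains $b$, because
$$
\eps^{-1}\big(\Pi K(\sigma_\eps,\sigma_\eps,\sigma_\eps)-\tfrac94\sigma_\eps\big)=b+O(\eps).
$$

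We now split $b$ into eigencomponents. The operator $L_a$ separates off $e_2\sin x_3$ and $e_1\cos x_2$. Next, $L_{e_2\sin x_3}$ separates off $e_2\cos x_1$. Then $L_{e_2\cos x_1}$ and $L_{e_1\cos x_2}$ separate the four remaining terms. Hence every term of $b$ lies in $V_0$. Since
$$
\Pi K(e_3\cos x_1,e_3\sin x_1,e_2\cos x_1)=\tfrac14e_2\sin x_1,
$$
we get $e_2\sin x_1\in V_0$, and in the same way $e_1\sin x_2\in V_0$. With $k=(2,1,0)$ and $n=(1,-2,0)$, we compute
\begin{align*}
K(e_2e^{ix_1},e_2e^{ix_1},e_1e^{ix_2})&=\tfrac15ne^{ik\cdot x},\\
K(ne^{ik\cdot x},ne^{-ik\cdot x},e_1\cos x_3)&=(7e_1-4e_2)\cos x_3 .
\end{align*}
So $e_2\cos x_3\in V_0$. Thus $V_0$ contains $e_3\cos x_j$ and $e_3\sin x_j$ for $j=1,2$, as well as $e_2\cos x_3$ and $e_2\sin x_3$. These fields span a translation invariant space whose wave vectors generate $\mZ^3$. By Lemma \ref{Alg}, $V_0\supset\mF_1$.

Choose twelve curves whose values at $0$ form a basis of $\mF_1$. Their projections by $\Pi$ remain independent for small $\eps\neq0$. Hence $\Pi\cV(\sigma_\eps)=\mF_1$ for such $\eps$.
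\end{proof}

\begin{proof}[Proof of Theorem \ref{One}]
Take $\mathfrak p:=\mathfrak p_1\mathfrak p_2$. Lemmas \ref{P1} and \ref{P2} give {\bf (H2)} and {\bf (H3)}, and $\sigma$ itself gives {\bf (H1)}. Apply Theorem \ref{Main} and Remark \ref{Aff}.
\end{proof}

We finish by returning to the setting of \cite[Theorem 5.1]{RZ}.

\begin{corollary}
Let $g=g_N$, and let $(\mathbf e_j)$ be an orthogonal basis of mean zero Stokes eigenfunctions, ordered by eigenvalue. Let $\sigma_j=q_j\mathbf e_j$ with $q_j>0$ for $j\leq m$. For all $\nu$, $N$ and $(q_j)$, equation \eqref{NS} is mixing if $m\geq12$. It is mixing for every $m\geq1$ if $\mathbf e_1$ has no zeros and lies outside a fixed proper algebraic subset of $\mF_1$.
\end{corollary}
\begin{proof}
For $m\geq12$ we have $\Ran Q\supset\mF_1$, and $\mF_1$ satisfies {\bf (H1)}--{\bf (H3)} by Theorem \ref{Fourier}. The second assertion is Theorem \ref{One} with $\mF=\mF_1$.
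\end{proof}

\section{Appendix: Proof of Lemma \ref{Path}}

The function $G$ is the sum of a cubic polynomial and a smooth compactly supported function. By the Sobolev embedding and product estimates, for every $r\geq1$ the map $u\mapsto A(u)-\nu\Delta u$ is locally Lipschitz from $\mH^r$ to $\mH^{r-3/2}$, with polynomial growth. The usual fixed point argument (cf. \cite{He}) gives a unique local solution in $\mH^r$, depending continuously on $(u_0,\om)$.

Put $z:=Q\om$ and $\Lambda:=1+|\om|_T$. For smooth $u$ and $\zeta$,
\begin{align*}
\<A(u),u\>&\leq-\nu\|\nabla u\|^2-\tfrac\beta2\|u\|_{L^4}^4+C,\\
\<A(u),-\Delta u\>&=\sum_i\<DA(u)\p_iu,\p_iu\>\leq C_0\|\nabla u\|^2,\\
|\<A(u),\zeta\>|&\leq C\|\zeta\|_{C^2}\big(1+\|u\|_{L^3}^3\big).
\end{align*}
The second line uses the translation invariance of $A$ and Lemma \ref{Mono}. Testing $v'=A(u)$ with $v=u-z$ and with $-\Delta v$, we obtain on $[0,T]$
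\begin{align}
\tfrac{\dif}{\dif t}\|v\|^2+2\nu\|\nabla u\|^2+\tfrac\beta2\|u\|_{L^4}^4&\leq C\Lambda^4,\label{E0}\\
\tfrac{\dif}{\dif t}\|\nabla v\|^2&\leq2C_0\|\nabla u\|^2+C\Lambda\big(1+\|u\|_{L^3}^3\big).\label{E1}
\end{align}
These inequalities exclude blow-up in $\mH^1$. Estimate \eqref{Lip} follows from Lemma \ref{Mono} and Gronwall's inequality. This proves (i).

Since $\|u\|_{L^4}^4\geq c\|v\|^4-C\Lambda^4$, inequality \eqref{E0} gives $\|v(t)\|^2\leq C(t^{-1}+\Lambda^2)$, whatever $u_0$ is. It then bounds
$$
\int_{s/4}^T\big(\|\nabla u\|^2+\|u\|_{L^4}^4\big)\dif t
$$
by a polynomial in $\Lambda$. Integrate \eqref{E1} from a time in $[s/4,s/2]$ at which $\|\nabla u\|^2$ does not exceed its average over that interval. This gives a polynomial bound in $\mH^1$ on $[s/2,T]$. By Duhamel's formula and the mapping property above, a polynomial bound in $\mH^r$ yields one in $\mH^{r+1/4}$ on any slightly shorter interval. Finitely many steps prove (ii) for $u_0\in\mH^1$, and the bound extends to $u_0\in\mH^0$ by lower semicontinuity.

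The first part of (iii) follows from the local theory in $\mH^2$ and these bounds. Together with \eqref{Lip}, it shows that $\Phi_t:\mH^0\times\Omega\to\mH^0$ is continuous. Interpolation with (ii) gives the second part. \qed

\end{document}
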